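\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\sCat}{\mathrm{sCat}}
\newcommand{\sSpace}{\mathrm{sSpace}}
\newcommand{\RelCat}{\mathrm{RelCat}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Joyal}{\mathrm{Joyal}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bA}{\mathbb{A}_{\dagger}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\GB}{\sCat^{\dagger}_{\gen}}
\newcommand{\GJ}{\sSet^{\dagger}_{\gen}}
\newcommand{\GR}{\sSpace^{\dagger}_{\rev,\gen}}
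\newcommand{\CR}{L_{S_{\rev}}\sSpace^{\dagger}_{\rev,\mathrm{inj}}}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\id}{id}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

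\title[Genuine dagger $(\infty,1)$-categories]{Genuine dagger $(\infty,1)$-categories:\\ Self-adjoint simplices and the Joyal--Tierney equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akasaka connected the dagger Bergner, Joyal and Rezk model structures by Quillen equivalences.
We prove that this comparison already holds for a strictly finer homotopy theory, which retains the spaces of self-adjoint endomorphisms.
Its Joyal model is cartesian, has all monomorphisms as cofibrations, and has fibrant objects described by inner horns.
Both Joyal--Tierney adjunctions are Quillen equivalences.
With these cofibrations, no finer theory that respects simplicial homotopy admits the comparison.
We also extend the chain to ordinary dagger categories with weak equivalences.
Localizing at one map recovers Akasaka's theorem and shows that every dagger $(\infty,1)$-category is a localization of an ordinary dagger category.
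\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Akasaka \cite{AkI,AkII} put model structures on dagger simplicial categories, dagger simplicial sets and dagger simplicial spaces, and joined them by Quillen equivalences.
The central link is the dagger Joyal--Tierney equivalence \cite[Theorem~C]{AkII}.
By \cite{AkIII}, these models present the dagger $(\infty,1)$-categories of \cite{FHJ}.
We call their common homotopy theory the \emph{coherent} theory.

The coherent theory does not retain the space $H_{\cC}(x)$ of self-adjoint endomorphisms of an object $x\in\cC$.
For example, regard $\mathrm{GL}(\ell^2)$, with the norm topology, as a dagger category with one object.
It is contractible \cite{Kui}, so it is equivalent to the point in the coherent theory.
Its self-adjoint elements, however, form infinitely many components, distinguished by the dimension of the negative spectral subspace.

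We show that the whole comparison holds for a finer theory which retains these spaces, and which we call \emph{genuine}.
The coherent theory is a localization of it.

\subsection*{The main theorems}

A dagger simplicial functor $f:\cC\to\cD$ is a \emph{genuine DK-equivalence} if it satisfies two conditions.
First, it is a weak equivalence on all $\cC(x,y)$ and all $H_{\cC}(x)$.
Second, every object of $\cD$ receives a homotopy equivalence $v$ from some $fx$ such that $v^\dagger v$ lies in the identity component of $H_{\cD}(fx)$.

\begin{thmA}[Theorems \ref{thm.bergner}, \ref{thm.joyal} and \ref{thm.fibrant}]
The genuine DK-equivalences are the weak equivalences of a left proper combinatorial model structure $\GB$.
Rigidification is a Quillen equivalence
\[
\fC:\GJ\rightleftarrows\GB:N
\]
from a cartesian combinatorial model structure whose cofibrations are all monomorphisms.
A dagger simplicial set is fibrant exactly when it is a quasi-category in which every self-adjoint horn $\Lambda^n_{\{k,n-k\}}$, $0<k\le n/2$, has a self-adjoint filler.
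\end{thmA}

The second result adds a model with no simplicial direction.
A \emph{relative dagger category} is an ordinary dagger category with a wide dagger subcategory.

\begin{thmB}[Theorem \ref{thm.relative}]
Relative dagger categories carry a left proper combinatorial model structure which is connected to $\GJ$ by a zigzag of Quillen equivalences.
The induced equivalence sends $(C,W)$ to the localization of $C$ at $W$.
\end{thmB}

The third result is the genuine form of the dagger Joyal--Tierney theorem.
As in the classical theorem \cite{JT}, there is a Quillen equivalence in each direction.

\begin{thmC}[Theorems \ref{thm.jt} and \ref{thm.index}]
There is a model structure $\GR$ for genuine complete dagger Segal spaces, and the adjunctions
\[
\delta:\GJ\rightleftarrows\GR:i_0^*
\qquad\text{and}\qquad
t_!:\GR\rightleftarrows\GJ:t^!
\]
are Quillen equivalences.
Both model structures transfer to presheaves on the category $\Delta_\dagger$ of free dagger simplices, and the change-of-index adjunctions are Quillen equivalences.
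\end{thmC}

The last result shows that the theory cannot be refined further, and locates the coherent theory inside it.

\begin{thmD}[Corollary \ref{cor.optimal}, Theorem \ref{thm.coherent} and Corollary \ref{cor.coherent}]\leavevmode
\begin{enumerate}
\item Suppose that $\fC\dashv N$ is a Quillen equivalence between a model structure on $\sSet^\dagger$ whose cofibrations are the monomorphisms and one on $\sCat^\dagger$ in which simplicial homotopy equivalences are weak equivalences.
Then the first is a left Bousfield localization of $\GJ$.
\item Localize $\GB$, $\GJ$ and $\GR$ at the map from the homotopy orbits to the strict orbits of the free dagger arrow.
The resulting weak equivalences are those of \cite{AkI,AkII}.
\end{enumerate}
In particular, \cite[Theorem~C]{AkII} remains true with all monomorphisms as cofibrations, $t_!$ is then an inverse Quillen equivalence, and relative dagger categories model dagger $(\infty,1)$-categories.
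\end{thmD}

In \cite{AkI}, self-adjoint simplices are the reason for allowing only free cofibrations.
We avoid this restriction by enlarging the cofibrations of $\sCat^\dagger$ as well.
We also show that the fibrant objects of Akasaka's Joyal model structure are precisely the dagger simplicial sets with underlying quasi-category; only one implication is asserted in \cite{AkI}.

The main new ingredient is Theorem~\ref{thm.key}.
It identifies the presheaf $H_{\fC X}$, up to isomorphism, with the straightening of the fixed points of the edgewise subdivision of $X$.

Several ideas come from earlier work.
Heine, Spitzweck and Verdugo \cite{HSV} study $\infty$-categories with genuine duality and describe them by real Segal conditions; our Segal conditions are a dagger counterpart of theirs.
The non-genuine model structures for anti-involutions are due to Drummond-Cole and Hackney \cite{DCH}.
Horns which omit an orbit of inner faces were used by Pereira \cite{Per}.
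The formal part of the proof of Theorem~C follows the pattern of Cisinski's simplicial completion \cite{Cis06}, as used by Ara \cite{Ara}.
Theorem~B is a dagger analogue of the theorem of Barwick and Kan \cite{BK}.
Its proof adapts Thomason's cells \cite{Tho} and the analysis of Dwyer pushouts in \cite{HORR}.

\subsection*{Organization}

\begin{itemize}
\item Section~\ref{sec.review} fixes conventions and states the results we quote;
\item Section~\ref{sec.bergner} constructs $\GB$ and computes the self-adjoint arrows of a rigidification;
\item Section~\ref{sec.joyal} completes the proof of Theorem~A and proves Theorem~D(1);
\item Section~\ref{sec.relative} proves Theorem~B;
\item Section~\ref{sec.jt} proves Theorem~C and the rest of Theorem~D.
\end{itemize}

\subsection*{Notation}

For simplicial sets, \emph{weak equivalence} refers to the Kan--Quillen structure and \emph{categorical equivalence} to the Joyal structure.
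\begin{itemize}
\item We write $C_2=\{1,\omega\}$. In the model category $\sSet^{C_2}$, the cofibrations are the monomorphisms, while weak equivalences and fibrations are tested on underlying spaces and on fixed points.
\item For $I\subseteq[n]$, we put $\Lambda^n_I=\bigcup_{i\notin I}d_i\Delta^n$. The faces missing from it are those containing $[n]\setminus I$. The spine of $\Delta^n$ is $\Sp^n$.
\item We write $J^k$ for the nerve of the indiscrete groupoid on $[k]$, and $J=J^1$.
\item Homotopy categories are denoted by $\h$, and the terminal dagger category by $\mathbf 1$.
\end{itemize}

\section{Review of dagger objects and classical results}\label{sec.review}

This section collects the definitions and quoted results on which the proofs depend.

\subsection{Involutive and dagger objects}

\begin{definition}
An \emph{involutive simplicial set} is a simplicial set $X$ with an isomorphism $\dagger:X\to X^{\op}$ whose square is the identity.
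Involutive categories and simplicial categories are defined in the same way.
We write $\bar x$ for the image of a vertex or object $x$.
A simplex or arrow fixed by $\dagger$ is \emph{self-adjoint}.
An involutive object is a \emph{dagger} object if $\bar x=x$ for all $x$.
\end{definition}

Limits and colimits of both kinds of objects are computed on underlying objects, and $\fC\dashv N$ lifts to both.
Identifying each $x$ with $\bar x$ defines the reflection $\pi$ from involutive to dagger objects.
It commutes with $\fC$ and preserves monomorphisms of simplicial sets.
If $i$ is bijective on vertices, then $\pi(i)$ is a pushout of $i$.
We often use that $C_2$-fixed points commute with filtered colimits and with pushouts along monomorphisms.

\begin{notation}
We give $\Delta^n$ the involution $\bar\imath=n-i$ and indicate this by a subscript $\sigma$, which we also use for invariant subcomplexes.
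An invariant face is called \emph{symmetric}.
For a simplicial set $K$, put
\[
FK=\pi(K\amalg K^{\op}),\qquad Q^n=\pi\Delta^n_\sigma=F\Delta^n/C_2,\qquad \partial Q^n=\pi\partial\Delta^n_\sigma .
\]
We call $F\Delta^n$ ($n\ge0$) and $Q^n$ ($n\ge1$) the \emph{cells}.
By the skeletal filtration, their boundary inclusions generate the monomorphisms of $\sSet^\dagger$.
Reversal of sequences makes $J^k$ a dagger simplicial set, which we denote by $E^k$.
\end{notation}

The category $\sSet^\dagger$ is the category of presheaves on the category $\Delta_{\rev}$ of order-preserving and order-reversing maps, with representables $F\Delta^n$.
We put $\sSpace^\dagger_{\rev}=\Fun(\Delta_{\rev}^{\op},\sSet)$.
The levelwise discrete embedding $\delta:\sSet^\dagger\to\sSpace^\dagger_{\rev}$ has right adjoint $i_0^*W=W_{\bullet,0}$.

\subsection{The coherent theory}\label{ss.coherent}

The following material from \cite{AkI,AkII} is needed only in Section~\ref{ss.compare}.

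Dagger simplicial categories with object set $\{0,1\}$ form a model category whose weak equivalences and fibrations are tested on mapping spaces.
The \emph{natural dagger intervals} are a nonempty class of cofibrant objects in it, all with weakly contractible mapping spaces.
For $x,y\in\cC$, let $\cC\langle x,y\rangle$ be the pullback of $\cC$ to the object set $\{0,1\}$.
The objects $x$ and $y$ are \emph{coherently unitarily equivalent} if some natural dagger interval maps to $\Ex^\infty\cC\langle x,y\rangle$ by a functor which is the identity on objects.
A \emph{dagger DK-equivalence} is a weak equivalence on mapping spaces which is surjective up to coherent unitary equivalence.

In the model category $\sSet^\dagger_{\Joyal}$, the cofibrations are generated by the maps $F\partial\Delta^n\to F\Delta^n$.
Its weak equivalences are the maps which $\fC$ sends to dagger DK-equivalences.
The model category $\CR$ is the localization of the injective structure at $\delta(F\Sp^n\to F\Delta^n)$, $n\ge2$, and $\delta(\{0\}\to E^1)$.

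\subsection{Classical results}

A class of maps in a locally presentable category is \emph{perfect} if it contains the isomorphisms, satisfies two-out-of-three, and is the closure of a set under filtered colimits.

\begin{fact}[{\cite[\S A.2.6, \S A.3.2]{HTT}}]\label{f.smith}
Weak equivalences of simplicial sets and DK-equivalences of simplicial categories are perfect.
So is the preimage of a perfect class under a functor preserving filtered colimits.
Let $\mathcal W$ be perfect and let $I$ be a set of maps such that
\begin{enumerate}
\item maps with the right lifting property against $I$ lie in $\mathcal W$;
\item $\mathcal W$ is stable under cobase change along pushouts of maps in $I$.
\end{enumerate}
Then $\mathcal W$ and $I$ are the weak equivalences and generating cofibrations of a left proper combinatorial model structure.
\end{fact}

\begin{fact}[{\cite[Lemme~2.1.10]{Cis06}}]\label{f.mono}
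A colimit-preserving functor from $\sSet$ to a presheaf category preserves monomorphisms if it sends $\partial\Delta^1\to\Delta^1$ to one.
\end{fact}

\begin{fact}[{\cite{DS,Rie}}]\label{f.atoms}
The category of $k$-simplices of $\fC X$ is free on \emph{atoms} $(z,t)$.
Here $z$ is a nondegenerate $m$-simplex of $X$ with $m\ge1$, and $t:\{1,\dots,m-1\}\to\{1,\dots,k\}$ is a function.
The atom is the image under $z$ of the flag $\{0,m\}=S^0\subseteq\dots\subseteq S^k=[m]$ in which $i$ first appears in $S^{t(i)}$.
Degeneracies preserve atoms.
\end{fact}

\begin{fact}[{\cite[\S2.2]{HTT}}]\label{f.st}
For $R\to X$, put $\St_X(R)(x)=\fC(X\amalg_RR^{\triangleright})(x,\infty)$.
This is a left Quillen equivalence, with right adjoint $\Un$, from the contravariant structure over $X$ to the projective structure on simplicial presheaves on $\fC X$.
It turns composition with $X\to Y$ into left Kan extension.
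For a right fibration $R$, the fiber $R_x$ is naturally equivalent to $\St_X(R)(x)$, compatibly with transport.
The object $\St_{\Delta^0}\Delta^\bullet$ is a cosimplicial resolution of the point.
\end{fact}

\begin{fact}\label{f.inner}\leavevmode
\begin{enumerate}
\item If $\varnothing\ne I\subseteq\{1,\dots,n-1\}$, then $\Lambda^n_I\to\Delta^n$ is inner anodyne \cite[Proposition~2.12]{Joy}.
\item Suppose that a saturated class of monomorphisms contains the spine inclusions, and contains $j$ whenever it contains $i$ and $ji$. Then it contains all inner anodyne maps \cite[Lemma~3.5]{JT}.
\item Let $0<k\le n$. The union of the two halves of $\Delta^{2n+1}$ and the faces omitting a pair $\{j,2n+1-j\}$, with $j\in[n]\setminus\{k\}$, is inner anodyne in $\Delta^{2n+1}$ \cite[proof of Proposition~5.2.1.3]{HA}.
\item An inner fibration between quasi-categories which is a categorical equivalence and bijective on vertices is a trivial fibration. Indeed, it is a trivial fibration on right mapping spaces by \cite[Lemma~2.4.4.1]{HTT}. So it lifts all edges and is an isofibration.
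\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorem~2.3, Proposition~2.4]{DCH}}]\label{f.dch}
Let $G$ be a functor from a bicomplete category to a cofibrantly generated model category.
Suppose that $G$ has both adjoints and that $GL$ is left Quillen, where $L\dashv G$.
Then $G$ creates the weak equivalences and fibrations of a cofibrantly generated model structure, which is left proper if the target is.
This applies to the forgetful functor from involutive simplicial sets to the Joyal structure.
In that case, a monomorphism with no new self-adjoint nondegenerate simplex is a cofibration.
\end{fact}

Consider a natural transformation between colimit-preserving functors which send monomorphisms to cofibrations.
By the gluing lemma and induction on dimension, it is a weak equivalence everywhere once it is so on cells.
We refer to this argument as \emph{cell induction}.

\section{The genuine dagger Bergner model structure}\label{sec.bergner}

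We begin by constructing $\GB$ (Theorem~\ref{thm.bergner}).
We then describe the self-adjoint arrows of $\fC X$ (Theorem~\ref{thm.key}) and deduce that the counit $\fC N\cC\to\cC$ is a weak equivalence on them (Theorem~\ref{thm.counit}).

\subsection{The model structure}

The construction uses only the components of the spaces $H_{\cC}(x)$ to define unitarity, so it needs no intervals.

\begin{definition}
For an involutive simplicial category $\cC$, let $H_{\cC}(x)\subseteq\cC(x,\bar x)$ be the space of self-adjoint arrows.
It is a simplicial presheaf on $\cC$, with $f^*a=f^\dagger af$.
\begin{itemize}
\item $\cC$ is \emph{locally fibrant} if all $\cC(x,y)$ and $H_{\cC}(x)$ are Kan complexes.
\item A functor is a \emph{genuine local equivalence} if it is a weak equivalence on all $\cC(x,y)$ and $H_{\cC}(x)$.
\item For dagger $\cC$, the groupoid $\un\cC\subseteq\h\cC$ consists of the isomorphisms $[v]:x\to y$ with $v^*[1_y]=[1_x]$ in $\pi_0H_{\cC}(x)$.
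\item A dagger functor $f$ is a \emph{genuine DK-equivalence} if it is a genuine local equivalence and $\un f$ is essentially surjective.
\end{itemize}
\end{definition}

\begin{notation}
For $K\in\sSet$, the dagger simplicial category $\bA(K)$ corepresents a pair of objects $x,y$ with a map $K\to\cC(x,y)$.
For $K\in\sSet^{C_2}$, the simplicial monoid $\bT(K)=\coprod_rK^r$ corepresents an object $x$ with an equivariant map $K\to\cC(x,x)$.
Below, $\Delta^n$ has the trivial action.
\end{notation}

\begin{theorem}\label{thm.bergner}
The genuine DK-equivalences are the weak equivalences of a left proper combinatorial model structure $\GB$ with generating cofibrations
\[
\varnothing\to\mathbf 1,\qquad \bA(\partial\Delta^n)\to\bA(\Delta^n),\qquad \bT(\partial\Delta^n)\to\bT(\Delta^n)\qquad(n\ge0).
\]
\end{theorem}

\begin{proof}
We apply Fact~\ref{f.smith}.
Let $\cC^+$ be the simplicial category obtained from $\cC$ by adding an object $\infty$ with $\cC^+(x,\infty)=H_{\cC}(x)$.
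A genuine local equivalence is fully faithful on $\un$.
Hence $f$ is a genuine DK-equivalence exactly when it induces a DK-equivalence on $\cC^+\amalg\un\cC$.
This construction preserves filtered colimits, so the class is perfect.
A functor with the right lifting property against the generators is surjective on objects and a trivial fibration on all $\cC(x,y)$ and $H_{\cC}(x)$.
This gives (1).

For (2), let $\cC\to\cD$ be a genuine DK-equivalence, and obtain $\cC'\to\cD'$ by attaching one generator to both.
The case of a new object is clear.
Otherwise the objects do not change, and it suffices to show that $\cC'\to\cD'$ is a genuine local equivalence.

In each degree, $\cC'$ is obtained by freely adjoining the interior simplices of one or two copies of $\Delta^n$.
Filter $\cC'(x,y)$ by the number of new letters.
Stage $r$ is a pushout of stage $r-1$ along an inclusion $\partial V_r\subseteq V_r$.
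Here $V_r$ consists of the composable words $c_re_r\cdots e_1c_0$ with $c_i$ in $\cC$ and $e_i$ in a copy of $\Delta^n$, and $\partial V_r$ consists of those with some $e_i$ in the boundary.
Both are coproducts of products of mapping spaces of $\cC$ with a simplicial set independent of $\cC$.
The index sets of the coproducts are the same for $\cC$ and $\cD$.

For $x=y$, the filtration is equivariant.
A self-adjoint word is determined by its first half and its self-adjoint middle letter.
So the fixed points of $\partial V_r$ and $V_r$ have the same form, with one factor $H_{\cC}(z)$ when $r$ is even.
The gluing lemma and induction on $r$ finish the proof.
\end{proof}

\begin{remark}\label{rem.T}
The functor $\bT:\sSet^{C_2}\to\mathbf 1/\GB$ is left Quillen.
It sends a fixed cell to a generator and a free cell to a pushout of $\bA(\partial\Delta^n\to\Delta^n)$.
It preserves weak equivalences because $H_{\bT(K)}=\coprod_r\bigl(K^r\amalg(K^r\times K^{C_2})\bigr)$.
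\end{remark}

\subsection{The Hermitian simplicial set}

We now translate the condition on $H_{\fC X}$ into a condition on simplicial sets.

\begin{definition}
The \emph{Hermitian simplicial set} of an involutive simplicial set $X$ is
\[
(\He X)_n=\Hom\bigl(\Delta^n*(\Delta^n)^{\op},X\bigr)=\Hom(\Delta^{2n+1}_\sigma,X),
\]
where the maps are involutive.
Restriction to the first half gives $\He X\to X$.
We write $D$ for the left adjoint of $\He$.
\end{definition}

The functor $\He$ preserves filtered colimits and pushouts along monomorphisms.
The functor $D$ preserves monomorphisms by Fact~\ref{f.mono}.
An equivariant monotone map $[2n+1]\to[m]$ is determined by its first half, so
\begin{equation}\label{eq.He}
\He\Delta^m_\sigma=\Delta^{\lfloor m/2\rfloor}.
\end{equation}
Under this identification, a face $S$ corresponds to the symmetric face $S\cup\bar S$.

\begin{theorem}\label{thm.key}
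For every involutive simplicial set $X$, there is a natural isomorphism
\[
\kappa:\St_X(\He X)\xrightarrow{\ \cong\ }H_{\fC X}
\]
of simplicial presheaves on $\fC X$.
\end{theorem}

\begin{proof}
The space $\St_{\Delta^n}(\Delta^n)(i)$ is the nerve of the poset of sets $S\cup\{\infty\}$ with $i\in S\subseteq[i,n]$.
The rule $S\cup\{\infty\}\mapsto S\cup\bar S$ identifies it with $H_{\fC\Delta^{2n+1}_\sigma}(i)$.
This respects the action of $\fC\Delta^n$ and is natural in $[n]$.
Taking the colimit over the simplices of $\He X$ defines $\kappa$.
We show that, in each degree $k$, both presheaves are free and $\kappa$ matches their generators.

By Fact~\ref{f.atoms}, an arrow to $\infty$ in $\fC(X\amalg_{\He X}(\He X)^\triangleright)$ is uniquely an arrow of $\fC X$ followed by an atom ending at $\infty$.
So the source is free on pairs $(y,t)$, where $y$ is a nondegenerate $n$-simplex of $\He X$ and $t:\{1,\dots,n\}\to\{1,\dots,k\}$.

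A self-adjoint word in atoms is uniquely $w^\dagger aw$, where $a$ is a self-adjoint atom or the identity of a fixed vertex.
An $m$-dimensional atom $(z,t)$ is self-adjoint exactly when $z$ is self-adjoint and $t(i)=t(m-i)$ for all $i$.
So the target is free on pairs $(z,t)$, where $z$ is a self-adjoint nondegenerate $m$-simplex, $m\ge0$, and $t:\{1,\dots,\lfloor m/2\rfloor\}\to\{1,\dots,k\}$.

By the uniqueness in the Eilenberg--Zilber lemma, a self-adjoint $(2n+1)$-simplex is uniquely $s^*z$, with $z$ self-adjoint and nondegenerate and $s:[2n+1]\to[m]$ an equivariant surjection.
By \eqref{eq.He}, such an $s$ amounts to a surjection $[n]\to[\lfloor m/2\rfloor]$.
The simplex $s^*z$ is nondegenerate in $\He X$ exactly when this surjection is the identity.
We obtain a bijection $y\leftrightarrow z$, and by construction $\kappa(y,t)=(z,t)$.
\end{proof}

\begin{definition}
A map $f:X\to Y$ of involutive simplicial sets is a \emph{Hermitian equivalence} if it is a categorical equivalence and $\He f$ is a contravariant equivalence over $Y$.
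\end{definition}

The second condition holds if $\He f$ is cofinal, for instance right anodyne.

\begin{corollary}\label{cor.key}
A categorical equivalence $f:X\to Y$ of involutive simplicial sets is Hermitian if and only if $\fC f$ is a genuine local equivalence.
If $\He X\to X$ and $\He Y\to Y$ are right fibrations, this means that $\He f$ is a weak equivalence on fibers.
\end{corollary}

\begin{proof}
Kan extension and restriction along the DK-equivalence $\fC f$ form a Quillen equivalence \cite[Proposition~A.3.3.8]{HTT}.
Restriction preserves all weak equivalences, and $H_{\fC X}$ is cofibrant by Theorem~\ref{thm.key}.
So $H_{\fC X}\to f^*H_{\fC Y}$ is a weak equivalence exactly when its adjoint is one.
The adjoint is $\St_Y(\He f)$, and both claims follow from Fact~\ref{f.st}.
\end{proof}

\subsection{Symmetric horns and the counit}

Fillers for symmetric horns make $\He X\to X$ a right fibration.
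This allows us to compute the counit fiber by fiber.

\begin{definition}
The \emph{free} and \emph{symmetric inner horns} are, respectively,
\[
\Lambda^n_k\amalg(\Lambda^n_k)^{\op}\to\Delta^n\amalg(\Delta^n)^{\op}\quad(0<k<n),
\qquad
\Lambda^n_{\{k,n-k\}}\to\Delta^n_\sigma\quad(0<k\le n/2).
\]
They generate the \emph{genuine inner anodyne} maps.
A map with the right lifting property against them is a \emph{genuine inner fibration}.
We call $X$ a \emph{genuine quasi-category} if $X\to\Delta^0$ is such a map.
\end{definition}

\begin{lemma}\label{lem.horn}
A genuine inner anodyne map $i$ is bijective on vertices and inner anodyne, and $\He i$ is right anodyne.
In particular, $i$ is a Hermitian equivalence.
\end{lemma}

\begin{proof}
It suffices to treat the generators.
They are inner anodyne by Fact~\ref{f.inner}(1).
The functor $\He$ sends a free horn to $\varnothing\to\varnothing$.
It sends a symmetric horn to $\Lambda^r_k\to\Delta^r$, where $0<k\le r=\lfloor n/2\rfloor$.
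\end{proof}

\begin{lemma}\label{lem.right}
Let $X\to Y$ be a genuine inner fibration whose underlying map is a Joyal fibration.
Then $\He X\to\He Y\times_YX$ is a right fibration.
\end{lemma}

\begin{proof}
A lifting problem against $\Lambda^n_k\to\Delta^n$, $0<k\le n$, transposes to one against the inclusion $K\subseteq\Delta^{2n+1}_\sigma$ of Fact~\ref{f.inner}(3).
Factor it as
\[
K\subseteq\Lambda^{2n+1}_{\{k,\bar k\}}\subseteq\Delta^{2n+1}_\sigma .
\]
The first inclusion is a categorical equivalence by two-out-of-three.
It adds no symmetric face, because a symmetric face of the horn omits a pair other than $\{k,\bar k\}$.
So we can lift along it by Fact~\ref{f.dch}.
The second inclusion is a symmetric inner horn.
\end{proof}

\begin{theorem}\label{thm.counit}
Let $\cC$ be a locally fibrant involutive simplicial category.
Then $N\cC$ is a genuine quasi-category, and the counit $\epsilon:\fC N\cC\to\cC$ is a genuine local equivalence.
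\end{theorem}

\begin{proof}
The nerve is a quasi-category, and $\epsilon$ is a DK-equivalence \cite[Theorem~2.2.0.1]{HTT}.
Filling a symmetric horn $\Lambda\subseteq\Delta^n_\sigma$ amounts to extending an equivariant map $\fC\Lambda(0,n)\to\cC(x,\bar x)$ over $\fC\Delta^n(0,n)$.
By Lemma~\ref{lem.horn} and Corollary~\ref{cor.key}, this is an extension along a trivial cofibration of $\sSet^{C_2}$.
The target is fibrant, so the extension exists.

The map $H_{\fC N\cC}\to\epsilon^*H_{\cC}$ corresponds under Theorem~\ref{thm.key} to a map $r:\He N\cC\to\Un(\epsilon^*H_{\cC})$.
Both sides are right fibrations over $N\cC$, the first by Lemma~\ref{lem.right}.
By Fact~\ref{f.st}, it suffices to show that $r$ is a weak equivalence on each fiber.

Let $\Sigma^n$ be obtained from $\Delta^{2n+1}_\sigma$ by collapsing its halves to vertices $0$ and $\bar0$.
Put $T^n=\fC\Sigma^n(0,\bar0)\in\sSet^{C_2}$.
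Since $\He\Sigma^n=\Delta^n$ lies over $0$, Theorem~\ref{thm.key} gives $(T^n)^{C_2}=\St_{\Delta^0}\Delta^n$.
By naturality of $\kappa$, the fiber of $r$ over $x$ is the restriction map
\[
\Hom_{C_2}\bigl(T^\bullet,\cC(x,\bar x)\bigr)\to\Hom_{C_2}\bigl((T^\bullet)^{C_2},\cC(x,\bar x)\bigr).
\]

The union of the two halves and the middle edge is categorically equivalent to $\Delta^{2n+1}$, because the spine is equivalent to both.
Hence $\Delta^1\to\Sigma^n$ is a categorical equivalence, and $T^n$ is weakly contractible.
The two cofaces send the point $T^0$ to distinct vertices of $T^1$, so $T^\bullet$ is Reedy cofibrant by Fact~\ref{f.mono}.
Thus $(T^\bullet)^{C_2}\to T^\bullet$ is a map between cosimplicial resolutions of the point in $\sSet^{C_2}$.
It therefore induces a weak equivalence on maps into the fibrant object $\cC(x,\bar x)$ \cite[Corollary~16.5.5]{Hir}.
\end{proof}

\section{The genuine dagger Joyal model structure}\label{sec.joyal}

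We now construct $\GJ$ (Theorem~\ref{thm.joyal}) and identify its fibrant objects (Theorem~\ref{thm.fibrant}).
We then prove a universal property (Theorem~\ref{thm.universal}).
It yields both the optimality statement and the main step of the Joyal--Tierney theorem.

\subsection{The comparison with dagger simplicial categories}

A map $f$ of dagger simplicial sets is a \emph{genuine Joyal equivalence} if $\fC f$ is a genuine DK-equivalence.
By Corollary~\ref{cor.key}, such a map is a Hermitian equivalence.
Conversely, a Hermitian equivalence of dagger simplicial sets which is surjective on vertices is a genuine Joyal equivalence.

\begin{theorem}\label{thm.joyal}
The monomorphisms and the genuine Joyal equivalences form a left proper combinatorial model structure $\GJ$.
The adjunction $\fC:\GJ\rightleftarrows\GB:N$ is a Quillen equivalence.
\end{theorem}

\begin{proof}
For $n\ge1$, the functor $\fC$ sends the boundary inclusions of $F\Delta^n$ and $Q^n$ to pushouts of $\bA$ and $\bT$, respectively, applied to the boundary inclusion of the cube $(\Delta^1)^{n-1}$.
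In the second case, $C_2$ reverses the order of the coordinates.
So $\fC$ sends monomorphisms to cofibrations, and condition (2) of Fact~\ref{f.smith} follows from left properness of $\GB$.
The class of genuine Joyal equivalences is perfect, being the preimage of a perfect class.

Suppose that $p$ has the right lifting property against all monomorphisms.
Since $F$ and $\pi D$ preserve monomorphisms, both $p$ and $\He p$ are trivial fibrations of simplicial sets.
So $p$ is a Hermitian equivalence which is surjective on vertices, and condition (1) holds.

Finally, $\fC$ creates weak equivalences and all objects of $\GJ$ are cofibrant.
A fibrant object of $\GB$ is locally fibrant, because $\bA$ and $\bT$ send horn inclusions to trivial cofibrations.
The counit at such an object is a weak equivalence by Theorem~\ref{thm.counit}.
\end{proof}

\subsection{Fibrant objects}

The essential point is to lift self-adjoint simplices with prescribed boundary.

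\begin{proposition}\label{prop.trivfib}
Let $p:X\to Y$ be a genuine inner fibration between genuine quasi-categories in $\sSet^\dagger$.
If $p$ is a genuine Joyal equivalence and is surjective on vertices, then it is a trivial fibration in $\GJ$.
\end{proposition}

\begin{proof}
The projection $Y\times_{\cosk_0Y_0}\cosk_0X_0\to Y$ is a trivial fibration in $\GJ$.
The map from $X$ to its source is still a genuine inner fibration, since inner horns contain all vertices.
So we may assume that $p$ is bijective on vertices.
By Fact~\ref{f.inner}(4), its underlying map is then a trivial fibration.
The map $\He X\to\He Y\times_YX$ is a right fibration by Lemma~\ref{lem.right}, and its fibers are contractible by Corollary~\ref{cor.key}.
Hence it is a trivial fibration \cite[Lemma~2.1.3.4]{HTT}, and so is $\He p$.

It remains to solve a lifting problem given by $a:\partial\Delta^m_\sigma\to X$ and $b:\Delta^m_\sigma\to Y$, with $m\ge1$.
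Put $r=\lfloor m/2\rfloor$.
Enlarge $[m]$ to an ordered set $M$ with involution as follows.
For $0\le j\le r$, insert an element $j'$ directly after $j$, or directly before $j$ if $j=m/2$.
Insert also the mirror images $\overline{j'}$ of these elements.
Let $q:M\to[m]$ erase the primes, and let $M'\cong[2r+1]$ be the set of new elements.

Since $\He p$ is a trivial fibration, there is a self-adjoint $s:\Delta^{M'}\to X$ over $bq$ which agrees with $aq$ on all proper symmetric faces.
Let $K\subseteq\Delta^M$ be the union of $\partial\Delta^m$, of $\Delta^{M'}$, and of the symmetric faces $S$ with $q(S)\ne[m]$.
The maps $s$ and $aq$ together lift $bq$ over $K$.

Let $S_j$ and $T_j$ be the symmetric faces generated by
\[
\{0,\dots,j,j',\dots,r'\}\qquad\text{and}\qquad\{0,\dots,j-1,j',\dots,r'\},
\]
respectively.
Then $T_0=M'$, $T_{r+1}=[m]$, and $T_{j+1}=S_j\setminus\{j',\overline{j'}\}$.
We extend the lift over $S_0,\dots,S_r$ in turn.

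Let $\Lambda\subseteq\Delta^{S_j}$ be the horn consisting of the faces which do not contain $T_{j+1}$.
It is a symmetric inner horn, because $0\in S_j$.
A symmetric face of $\Lambda$ either lies in $T_j$ or does not surject onto $[m]$, so the lift is already defined on it.
The remaining faces of $\Lambda$ come in conjugate pairs, and we extend over them because the underlying map of $p$ is a trivial fibration.
The face $T_{j+1}$ contains $j$ and surjects onto $[m]$, so it lies neither in $K$ nor in an earlier $S_i$.
We may therefore fill $\Lambda$.
At the end, the restriction of the lift to $T_{r+1}$ solves the problem.
\end{proof}

\begin{construction}
In $\Delta^3_\sigma$, collapse the edges $\{0,3\}$ and $\{1,2\}$ to vertices $0$ and $1$.
Then attach $FJ$ along the edge $\{0,1\}$, and call the resulting dagger simplicial set $\bU$.
A map $\bU\to X$ with endpoints $x,y$ consists of an edge $s_0x\to s_0y$ of $\He X$ and an extension to $J$ of its image in $X$.
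Let $\cJ$ be the set consisting of $\{0\}\to\bU$ and the images under $\pi$ of the free and symmetric inner horns.
\end{construction}

\begin{lemma}\label{lem.U}\leavevmode
\begin{enumerate}
\item The maps in $\cJ$ are trivial cofibrations.
\item Let $X\in\sSet^\dagger$ be a genuine quasi-category. Two vertices are isomorphic in $\un\fC X$ exactly when they are the endpoints of a map $\bU\to X$.
\item A trivial cofibration whose target is a genuine quasi-category lies in the saturation of $\cJ$. If it is bijective on vertices, it is genuine inner anodyne.
\end{enumerate}
\end{lemma}

The last assertion is a dagger version of a result of Stevenson \cite{Ste}.

\begin{proof}
(1)
The horns are covered by Lemma~\ref{lem.horn}.
The simplicial set $\bU$ is weakly contractible and $\h\bU$ is a groupoid, so $\bU\to\Delta^0$ is a categorical equivalence.
Moreover, $\He\bU=\Delta^1$ is weakly contractible.
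So $\bU\to\Delta^0$ is a genuine Joyal equivalence.

(2)
The isomorphism $\kappa$ takes the vertex $s_0x$ of the right fibration $\He X\to X$ to $1_x$.
Hence an edge $v:x\to y$ satisfies $v^*[1_y]=[1_x]$ exactly when it lifts to an edge $s_0x\to s_0y$.
It is invertible exactly when it extends to $J$.

(3)
Factor the map as a relative $\cJ$-cell complex followed by a map $p$ with the right lifting property against $\cJ$.
By (1), $p$ is a weak equivalence.
By (2), it is surjective on vertices.
So $p$ is a trivial fibration by Proposition~\ref{prop.trivfib}, and the retract argument applies.
If the map is bijective on vertices, run the same argument with the horns alone.
\end{proof}

\begin{theorem}\label{thm.fibrant}
The fibrant objects of $\GJ$ are the genuine quasi-categories.
A map between them is a fibration exactly when it has the right lifting property against $\cJ$.
The model structure is cartesian.
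\end{theorem}

\begin{proof}
The lifting conditions are necessary by Lemma~\ref{lem.U}(1).
A genuine quasi-category has extensions along all of $\cJ$, since $\{0\}\to\bU$ has a retraction.
Let $X\to Y$ have the right lifting property against $\cJ$, with $Y$ a genuine quasi-category, and consider a lifting problem against a trivial cofibration $A\to B$.
Choose a genuine inner anodyne map $B\to B'$ into a genuine quasi-category, and extend $B\to Y$ over $B'$.
By Lemma~\ref{lem.U}(3), we can lift against $A\to B'$.
This proves the first two claims.

For the last claim, it suffices to show that products preserve weak equivalences.
Let $X\to RX$ be a functorial genuine inner anodyne fibrant replacement.
The functor $\He$ preserves products, and products of right anodyne maps are right anodyne.
So $X\times Y\to RX\times RY$ is a Hermitian equivalence, and it is bijective on vertices.
We may therefore assume that all objects are fibrant.
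In that case the claim follows from the fiberwise criterion in Corollary~\ref{cor.key} and from Lemma~\ref{lem.U}(2).
\end{proof}

\subsection{Generation by spines}

We show that the spines and one further map generate all weak equivalences.

\begin{notation}
Let $S_{\gen}$ consist of the maps
\[
F\Sp^n\to F\Delta^n,\qquad \pi\Sp^n_\sigma\to Q^n\qquad(n\ge2),\qquad \{0\}\to E^1 .
\]
They are trivial cofibrations in $\GJ$.
For the second family, note that $\He\Sp^n_\sigma$ is the last vertex of $\He\Delta^n_\sigma$.
For the last map, note that each $E^k\to\Delta^0$ is a trivial fibration.
\end{notation}

\begin{theorem}\label{thm.universal}
Let $\Phi$ be a left adjoint from $\sSet^\dagger$ to a model category which sends monomorphisms to cofibrations.
Then $\Phi$ is left Quillen on $\GJ$ if and only if it sends $S_{\gen}$ to weak equivalences.
\end{theorem}

\begin{proof}
Only sufficiency needs proof.
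Let $\cA$ be the class of monomorphisms $i$ of involutive simplicial sets for which $\Phi\pi(i)$ is a trivial cofibration.
It is saturated and satisfies two-out-of-three among monomorphisms.
By Fact~\ref{f.inner}(2), it contains $i\amalg i^{\op}$ for every inner anodyne map $i$.

\emph{Symmetric horns.}
Let $I\subseteq\{1,\dots,n-1\}$ be nonempty and symmetric.
We show that $\Sp^n_\sigma\to\Lambda^n_I$ lies in $\cA$, and hence that $\Lambda^n_I\to\Delta^n_\sigma$ does.
We use induction on $n$ and descending induction on $I$.

For the largest $I$, the horn is $d_0\Delta^n\cup d_n\Delta^n$.
To reach it from the spine, first attach the symmetric face $[1,n-1]$ along its spine.
Then attach $[0,n-1]$ along the inner anodyne inclusion of $\Delta^{\{0,1\}}\cup\Delta^{[1,n-1]}$, together with its mirror image.

Next suppose that $k\in I$ and that $I'=I\setminus\{k,\bar k\}$ is nonempty.
To pass from $\Lambda^n_I$ to $\Lambda^n_{I'}$, first attach the symmetric face $[n]\setminus\{k,\bar k\}$ along its horn $\Lambda_{I'}$.
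This step lies in $\cA$ by induction on $n$.
If $k\ne\bar k$, then attach $[n]\setminus\{k\}$ along its horn $\Lambda_{I'}$, together with its mirror image.
This step lies in $\cA$ by Fact~\ref{f.inner}(1).

\emph{Trivial cofibrations which are bijective on vertices.}
Given such a map $A\to B$, choose a genuine inner anodyne map $B\to B'$ with $B'$ fibrant.
By Lemma~\ref{lem.U}(3), $A\to B'$ is also genuine inner anodyne.
So $A\to B$ lies in $\cA$.

\emph{The interval.}
By attaching cells of positive dimension, factor $\bU\amalg_{\{0,1\}}E^1\to E^1$ as a monomorphism followed by a trivial fibration $Z\to E^1$.
The maps $\bU\to Z\leftarrow E^1$ are trivial cofibrations which are bijective on vertices, so they lie in $\cA$.
Since $\{0\}\to E^1$ lies in $\cA$, so does $\{0\}\to\bU$.

Thus $\cJ\subseteq\cA$.
The argument of the second step now applies to every trivial cofibration.
\end{proof}

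A \emph{simplicial homotopy} of dagger functors is a dagger functor $\cC\to\cD^{\Delta^1}$.
Here $\cD^{\Delta^1}$ has the objects of $\cD$ and the mapping spaces $\cD(x,y)^{\Delta^1}$.

\begin{corollary}[Optimality]\label{cor.optimal}
Consider a model structure on $\sSet^\dagger$ whose cofibrations are the monomorphisms.
Every genuine Joyal equivalence is a weak equivalence in it, provided that one of the following holds:
\begin{enumerate}
\item the two families of spine inclusions in $S_{\gen}$ are weak equivalences;
\item $\fC$ is a left Quillen equivalence to a model structure on $\sCat^\dagger$ in which simplicial homotopy equivalences are weak equivalences.
\end{enumerate}
\end{corollary}

\begin{proof}
(1)
The map $E^1\to\Delta^0$ is a trivial fibration, so Theorem~\ref{thm.universal} applies to the identity functor.
Ken Brown's lemma gives the claim.

(2)
The inclusions $S\subseteq[i,j]$ define a simplicial deformation retraction of $\fC\Delta^n$ onto $\fC\Sp^n=[n]$.
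It is compatible with reversal, and it passes to the reflection $\pi$.
So $\fC$ sends both families of spine inclusions to weak equivalences.
A left Quillen equivalence reflects weak equivalences between cofibrant objects, so (1) holds.
\end{proof}

\section{Relative dagger categories}\label{sec.relative}

The goal of this section is Theorem~\ref{thm.relative}.
We use twice-subdivided cells, both free and Hermitian.
Complexes built from them are equivalent to ordinary dagger categories (Proposition~\ref{prop.discrete}).
At the same time, there are enough of them to detect weak equivalences (Lemma~\ref{lem.collapse}).

\subsection{Genuinely discrete cell complexes}

Call an involutive simplicial set $X$ \emph{genuinely discrete} if $\fC X\to\h X$ is a genuine local equivalence.
By Theorem~\ref{thm.counit}, nerves of involutive categories have this property.
Consequently, it is equivalent to $X\to N\h X$ being a Hermitian equivalence.

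\begin{lemma}\label{lem.pi}
If $X$ is genuinely discrete, so is $\pi X$.
\end{lemma}

\begin{proof}
On simplicial categories, $\pi$ is computed degreewise.
So it suffices to show that $\pi$ preserves genuine local equivalences which are the identity on objects.

An arrow of $\pi\cC$ is uniquely a word $f_r\cdots f_1$ of nonidentity arrows $f_i:x_i\to y_i$ with $x_{i+1}=\bar y_i\ne y_i$ \cite[Chapter~10]{Hig}.
Filter by $r$.
Stage $r$ is attached along the inclusion of the words with an identity entry into all such words, identities now being allowed.
This inclusion is a coproduct of iterated pushout-products of the monomorphisms $\{1_x\}\to\cC(x,x)$ and $\varnothing\to\cC(x,y)$, $x\ne y$.

On fixed points, one obtains the same description for the first $\lfloor r/2\rfloor$ entries.
For odd $r$ there is one more factor, which is $\{1_x\}\to H_{\cC}(x)$ if $x=\bar x$ and $\varnothing\to H_{\cC}(x)$ otherwise.
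Pushout-products of monomorphisms are homotopy invariant, so induction on $r$ proves the claim.
\end{proof}

\begin{notation}\label{not.cells}
Fix $n\ge0$.
Let $B$ be the set of simplices of the simplicial complex $\Sd\Delta^n$, ordered by \emph{reverse} inclusion.
Let $A\subseteq B$ consist of the simplices in $\Sd\partial\Delta^n$.
Thus $NA\to NB$ is the opposite of $\Sd^2\partial\Delta^n\to\Sd^2\Delta^n$.
We let $Y_0\subseteq Y$ denote either of
\[
NA\amalg NA^{\op}\subseteq NB\amalg NB^{\op}
\qquad\text{and}\qquad
D(NA)\subseteq D(NB).
\]
In the first case, let $P$ be the poset $B\amalg B^{\op}$.
In the second case, add the relations $b<\bar c$ for all $b,c\in B$ with $b\cap c\ne\varnothing$.
\end{notation}

\begin{lemma}\label{lem.poset}
The inclusion $Y\subseteq NP$ is a Hermitian equivalence.
\end{lemma}

\begin{proof}
In the first case it is an equality.
In the second case, $Y$ consists of the simplices $S*\bar T$ for which $S\cup T$ is a chain in $B$.
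It contains all symmetric simplices of $NP$, so we need only prove that the inclusion is a categorical equivalence.

For $e\in B$, put $B_e=\{b\mid b\supseteq e\}$.
The inclusion is the union of the inclusions $D(NB_e)\subseteq NB_e*NB_e^{\op}$.
This finite family is closed under nonempty intersections, because $B_e\cap B_{e'}$ is $B_{e\cup e'}$ or empty.
By the gluing lemma, it suffices to treat one $e$.

Since $e$ is the greatest element of $B_e$, adding or removing $e$ or $\bar e$ does not affect whether $S*\bar T$ is missing.
Attach the missing simplices which contain $e$ and $\bar e$, in order of dimension.
Each is attached along its horn $\Lambda_{\{e,\bar e\}}$.
The two vertices are inner, since neither $S$ nor $T$ can equal $\{e\}$.
So Fact~\ref{f.inner}(1) applies.
\end{proof}

\begin{proposition}\label{prop.discrete}
Let $X$ be a genuinely discrete dagger simplicial set.
Then every pushout $X\amalg_{\pi Y_0}\pi Y$ is genuinely discrete.
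\end{proposition}

\begin{proof}
By Lemma~\ref{lem.pi}, it suffices to treat the involutive simplicial set $Z=X\amalg_{Y_0}Y$.
Put $\cC=\fC X$, $\cD=\fC Z$, $\cP_0=\fC Y_0$ and $\cP=\fC Y$.
By Lemma~\ref{lem.poset}, $\cP\to P$ is a genuine local equivalence.

No edge of $Y$ enters $B\setminus A$ or leaves its mirror image.
Hence $\cP_0\subseteq\cP$ and $\cC\subseteq\cD$ are full subcategories, and $\cD$ agrees with $\cP$ on $B\setminus A$.
Up to duality, it remains to compute $\cD(b,x)$ and $\cD(b,\bar c)$ for $b,c\in B\setminus A$ and $x\in X_0$.

Consider $M_b=\cP(b,-):\cP_0\to\sSet$.
By Fact~\ref{f.atoms}, it is free in each degree on the words which reach $\cP_0$ only at their end.
These generators are closed under degeneracies, so $M_b$ is projectively cofibrant.
If $b$ is the barycenter of $\Delta^n$, then $M_b$ is empty.
Otherwise let $b^\circ\in A$ be obtained from $b$ by deleting the barycenter.
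It is the least element of $A\cup A^{\op}$ above $b$.
Therefore $\cP_0(b^\circ,-)\to M_b$ is a weak equivalence.
In what follows, a space involving an undefined $b^\circ$ is read as empty.

For $\cE=\cP_0$ or $\cC$, put
\[
\langle b,c\rangle_{\cE}=\int^{p,p'\in\cP_0}M_b(p)\times\cE(p,\overline{p'})\times M_c(p').
\]
Cutting a word at its first and last visits to $X$ gives
\[
\cD(b,x)=\int^{p}M_b(p)\times\cC(p,x),
\qquad
\cD(b,\bar c)=\langle b,c\rangle_{\cC}\amalg_{\langle b,c\rangle_{\cP_0}}\cP(b,\bar c),
\]
and shows that $\langle b,c\rangle_{\cP_0}\to\cP(b,\bar c)$ is injective.
Since $M_b$ is degreewise free, we also have
\[
\langle b,b\rangle_{\cE}^{C_2}=\int^pM_b(p)\times H_{\cE}(p).
\]

These coends preserve weak equivalences between projectively cofibrant weights.
It follows that $\cD(b,x)\simeq\cC(b^\circ,x)$ and $\langle b,c\rangle_{\cE}\simeq\cE(b^\circ,\overline{c^\circ})$.
When $b=c$, the latter is a weak equivalence in $\sSet^{C_2}$.
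In particular, each of $\langle b,c\rangle_{\cP_0}$ and $\cP(b,\bar c)$ is empty or equivalent to a point.
So $\cD(b,\bar c)$ is equivalent to $\cC(b^\circ,\overline{c^\circ})$, possibly with one disjoint point added.
When $b=c$, these statements again hold in $\sSet^{C_2}$.
Since $X$ is genuinely discrete, so is $Z$.
\end{proof}

\subsection{The comparison}

We pass from relative dagger categories to $\GJ$ through marked dagger simplicial sets.

For a set $V$ of edges of a simplicial set $K$, let $K[V^{-1}]$ be obtained by attaching $J$ along each of them.
For a map $q:K\to L$, let $V_q$ be the set of edges with degenerate image.
Call $q$ a \emph{collapse} if it is surjective and $K[V_q^{-1}]\to L$ is a categorical equivalence.
In the Joyal homotopy category, maps out of $L$ then correspond bijectively to maps out of $K$ which invert $V_q$.
Collapses are closed under composition and opposites.
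Being localizations, they are cofinal \cite[Proposition~7.1.10]{Cis19}.

\begin{lemma}\label{lem.collapse}
A map $q:K\to L$ with the right lifting property against all $\Sd^2\partial\Delta^n\to\Sd^2\Delta^n$ is a collapse.
\end{lemma}

\begin{proof}
The last-vertex map $\Sd\Delta^n\to\Delta^n$ has the fully faithful right adjoint $i\mapsto[0,i]$, so it is a collapse.
By skeletal induction, the same holds for every simplicial set.
Hence the iterated last-vertex map $\lambda:\Sd^2\to\id$ consists of collapses.

The lifting property gives $s:\Sd^2L\to K$ with $qs=\lambda$; in particular, $q$ is surjective.
It also gives a map $g:\Sd^2(K\times J)\to K$ over $L$ whose two ends are $s\circ\Sd^2q$ and $\lambda$.
Let $\gamma:K\to K[V_q^{-1}]$ be the inclusion.
Both $\gamma s$ and $\gamma g$ invert $V_\lambda$.
In the homotopy category, they therefore descend to $\bar s:L\to K[V_q^{-1}]$ and to a homotopy which shows $\bar sq=\gamma$.

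Write $q=\bar q\gamma$.
Then $\bar s\bar q\gamma=\gamma$ and $\bar q\bar s\lambda=\lambda$.
Since $\gamma$ and $\lambda$ are epimorphisms in the homotopy category, $\bar s$ is inverse to $\bar q$.
\end{proof}

\begin{definition}
Let $\sSet^{\dagger,+}$ be the category of pairs $(X,W)$, where $X\in\sSet^\dagger$ and $W$ is a dagger-invariant set of edges containing the degenerate ones.
The least and greatest markings are denoted by $X^\flat$ and $X^\sharp$.
Put
\[
\Loc(X,W)=X\amalg_{\coprod_WF\Delta^1}\textstyle\coprod_WFJ .
\]
A map of $\sSet^{\dagger,+}$ is a \emph{weak equivalence} if $\Loc$ sends it to a genuine Joyal equivalence.
The nerve $N:\RelCat^\dagger\to\sSet^{\dagger,+}$ has a left adjoint $\h$.
A map of $\RelCat^\dagger$ is a \emph{weak equivalence} if its nerve is one.
Let $I_{\Sd}$ consist of $(F\Delta^1)^\flat\to(F\Delta^1)^\sharp$ and all the maps $(\pi Y_0)^\flat\to(\pi Y)^\flat$ of Notation~\ref{not.cells}.
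\end{definition}

\begin{theorem}\label{thm.relative}
With these weak equivalences, there are left proper combinatorial model structures and left Quillen equivalences
\[
\RelCat^\dagger\xleftarrow{\ \h\ }\sSet^{\dagger,+}_{\Sd}\xrightarrow{\ \id\ }\sSet^{\dagger,+}_{\gen}\xleftarrow{\ \flat\ }\GJ .
\]
The cofibrations of the first three are generated by $\h I_{\Sd}$, by $I_{\Sd}$ and by the monomorphisms, respectively.
\end{theorem}

\begin{proof}
We have $\He\Loc(X,W)=\He X$, and the underlying simplicial set of $\Loc(X,W)$ is equivalent to $X[W^{-1}]$.
This gives the following criterion.
\begin{itemize}
\item[$(*)$] A map $f:(X,W)\to(X',W')$ is a weak equivalence if it is surjective on vertices, $X[W^{-1}]\to X'[W'^{-1}]$ is a categorical equivalence, and $\He f$ is a contravariant equivalence over $X'$.
\end{itemize}

\emph{Marked objects.}
The functor $\Loc$ preserves monomorphisms and filtered colimits, so the weak equivalences are perfect.
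It also preserves pushouts along monomorphisms up to weak equivalence.
Indeed, the comparison map only identifies copies of $FJ$ attached to the same edge.
It is therefore a categorical equivalence, bijective on vertices, and an isomorphism on $\He$.
This gives condition (2) of Fact~\ref{f.smith} for every set of monomorphisms.

Let $f$ have the right lifting property against $I_{\Sd}$.
Then $W=f^{-1}W'$.
By Lemma~\ref{lem.collapse}, applied to opposites, both $f$ and $\He f$ are collapses.
So $(*)$ applies, and condition (1) holds for $I_{\Sd}$ and for every larger set.
Hence the two structures on $\sSet^{\dagger,+}$ exist, and the identity is a Quillen equivalence between them.

The natural maps
\[
X\to\Loc(X^\flat)\qquad\text{and}\qquad(X,W)\to(\Loc(X,W),W)\leftarrow\Loc(X,W)^\flat
\]
are weak equivalences, the last two by $(*)$.
So $\flat$ is a left Quillen equivalence, with homotopy inverse $\Loc$.

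\emph{Relative categories.}
By $(*)$, the unit $(X,W)\to N\h(X,W)$ is a weak equivalence whenever $X$ is genuinely discrete.
Let $K\to K'$ lie in $I_{\Sd}$, and let $\h K\to C$ be a map of relative dagger categories.
By Proposition~\ref{prop.discrete}, the unit
\[
NC\amalg_KK'\to N(C\amalg_{\h K}\h K')
\]
is a weak equivalence.
This gives condition (2) for $\h I_{\Sd}$.
Condition (1) follows by adjunction, and $N$ preserves filtered colimits.
So the model structure on $\RelCat^\dagger$ exists.

By Proposition~\ref{prop.discrete} again, cofibrant objects of $\sSet^{\dagger,+}_{\Sd}$ are genuinely discrete, so the unit is a weak equivalence on them.
In particular, $\h$ preserves weak equivalences between cofibrant objects.
The domains of $I_{\Sd}$ are cofibrant: each $(\pi Y_0)^\flat$ is a cell complex, and $\Delta^1$ is a retract of $(\Sd^2\Delta^1)^{\op}$.
Hence generating trivial cofibrations can be chosen with cofibrant domains \cite[Corollary~2.7]{Bar}, and $\h$ is left Quillen.
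Since $N$ creates weak equivalences, $\h$ is a Quillen equivalence.
\end{proof}

\section{The genuine dagger Joyal--Tierney theorem}\label{sec.jt}

In this final section, we build the Rezk model and prove both Joyal--Tierney equivalences (Theorem~\ref{thm.jt}).
We then change the index category (Theorem~\ref{thm.index}) and recover the coherent theory by localization (Theorem~\ref{thm.coherent}).

\subsection{Genuine complete dagger Segal spaces}

Write $\Map$ for the simplicial mapping spaces of $\sSpace^\dagger_{\rev}$.
Then $\Map(\delta F\Delta^n,W)=W_n$ and $\Map(\delta Q^n,W)=W_n^{C_2}$.
A map is a \emph{genuine levelwise equivalence} if it is a weak equivalence on all of these spaces.

\begin{lemma}\label{lem.level}
The monomorphisms and the genuine levelwise equivalences form a left proper combinatorial simplicial model structure.
Its trivial cofibrations are generated by the pushout-products of $\delta(\partial c\to c)$, for cells $c$, with the horn inclusions of $\sSet$.
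\end{lemma}

\begin{proof}
The monomorphisms are generated by the pushout-products of $\delta(\partial c\to c)$ with $\partial\Delta^k\to\Delta^k$.
The functors $W_n$ and $W_n^{C_2}$ preserve monomorphisms, pushouts along them, filtered colimits, and products with simplicial sets.
So Fact~\ref{f.smith} applies, and the resulting structure is simplicial.

Let $p:W\to W'$ be a weak equivalence with the right lifting property against the stated maps.
For each cell $c$, the map
\[
\Map(\delta c,W)\to\Map(\delta\partial c,W)\times_{\Map(\delta\partial c,W')}\Map(\delta c,W')
\]
is a Kan fibration.
If it is trivial for cells of smaller dimension, then $\Map(\delta\partial c,p)$ is a trivial fibration.
Two-out-of-three then shows that it is trivial for $c$.
So $p$ is a trivial fibration, and the retract argument finishes the proof.
\end{proof}

\begin{definition}
Let $\GR$ be the left Bousfield localization of this structure at $\delta S_{\gen}$.
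Its fibrant objects are the \emph{genuine complete dagger Segal spaces}.
\end{definition}

Explicitly, these are the fibrant objects of Lemma~\ref{lem.level} for which the following maps are weak equivalences:
\begin{align*}
W_n&\to W_1\times_{W_0}\dots\times_{W_0}W_1, & \Map(\delta E^1,W)&\to W_0,\\
W_{2r}^{C_2}&\to W_r, & W_{2r+1}^{C_2}&\to W_r\times_{W_0}W_1^{C_2}.
\end{align*}
We call the last two the \emph{symmetric Segal conditions}.

\subsection{The main theorem}

The total-space functor, denoted by $t_{\dagger,!}$ in \cite{AkII}, is
\[
t_!W=\int^{[k]\in\Delta}W_{\bullet,k}\times E^k .
\]
Its right adjoint is given by $(t^!X)_{\bullet,k}=X^{E^k}$.
We have $t_!\delta\cong\id$.

\begin{theorem}[The genuine dagger Joyal--Tierney equivalences]\label{thm.jt}
Both
\[
\delta:\GJ\rightleftarrows\GR:i_0^*
\qquad\text{and}\qquad
t_!:\GR\rightleftarrows\GJ:t^!
\]
are Quillen equivalences.
\end{theorem}

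\begin{proof}
The functor $\delta$ is left Quillen by Theorem~\ref{thm.universal}.

By Fact~\ref{f.mono}, $E^\bullet$ is a cosimplicial resolution of the point in $\GJ$.
Its colimit extension $K\mapsto E(K)$ is therefore left Quillen on the Kan--Quillen structure.
We have $t_!(\delta X\times K)=X\times E(K)$.
Since $\GJ$ is cartesian, $t_!$ is left Quillen on the structure of Lemma~\ref{lem.level}.
It sends $\delta S_{\gen}$ to $S_{\gen}$, so it is left Quillen on $\GR$.

All objects are cofibrant, so both functors preserve weak equivalences.
It remains to connect $\delta t_!$ to the identity.
The projections give natural maps
\[
W\longleftarrow\int^{[k]}\delta(W_{\bullet,k}\times E^k)\times\Delta^k\longrightarrow\delta t_!W .
\]
All three functors preserve colimits and commute with $\delta X\times-$.
By Fact~\ref{f.mono}, they therefore preserve monomorphisms.
For $W=\delta X\times\Delta^k$, the two maps are
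\[
\delta X\times\Delta^k\longleftarrow\delta(X\times E^k)\times\Delta^k\longrightarrow\delta(X\times E^k),
\]
and these are weak equivalences.
By cell induction, the maps are weak equivalences for all $W$.
So $\delta$ and $t_!$ induce inverse equivalences of homotopy categories.
\end{proof}

Let $[n]_\dagger$ be the free dagger category on $[n]$.
Let $\Delta_\dagger$ be the category of these objects and all dagger functors, and let $u:\Delta_{\rev}\to\Delta_\dagger$ be the functor $[n]\mapsto\h F\Delta^n=[n]_\dagger$.

\begin{theorem}\label{thm.index}
Restriction along $u$ creates left proper combinatorial model structures on $\Fun(\Delta_\dagger^{\op},\mathrm{Set})$ and $\Fun(\Delta_\dagger^{\op},\sSet)$ from $\GJ$ and $\GR$, respectively.
In both cases, $u_!\dashv u^*$ is a Quillen equivalence.
\end{theorem}

\begin{proof}
By Fact~\ref{f.dch}, it suffices to show that $u^*u_!$ preserves monomorphisms and that the unit $\id\to u^*u_!$ is a weak equivalence.
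The functor $u^*u_!$ preserves colimits, and commutes with $\delta$ and with products by simplicial sets.
So it is enough to treat dagger simplicial sets.

Since $[m]_\dagger$ is free, we have $u^*u_!F\Delta^n=N[n]_\dagger$, and hence $u^*u_!Q^n=N[n]_\dagger/C_2$.
By Fact~\ref{f.mono}, $u^*u_!$ sends $F\partial\Delta^n\to F\Delta^n$ to a monomorphism.
Passing to orbits, the same holds for $\partial Q^n\to Q^n$.

For the unit, we use the filtration of \cite{AkII}.
Let $X_\ell\subseteq N[n]_\dagger$ consist of the chains of total word length at most $\ell$, so that $X_1=F\Sp^n$.
For $\ell\ge2$, we obtain $X_\ell$ from $X_{\ell-1}$ by attaching one $\ell$-simplex along $d_0\Delta^\ell\cup d_\ell\Delta^\ell$ for each word of length $\ell$.
The dagger exchanges these simplices in pairs or reverses them.
Both kinds of attachment are trivial cofibrations, by the first step of the proof of Theorem~\ref{thm.universal}.

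The group $C_2$ acts on $[n]_\dagger$ by $i\mapsto n-i$.
This action commutes with the dagger and is free on words of positive length.
So the quotients $X_\ell/C_2$ have the same description, starting from $\pi\Sp^n_\sigma$.
By two-out-of-three, the unit is a weak equivalence on $F\Delta^n$ and $Q^n$.
Cell induction finishes the proof.
\end{proof}

\subsection{The coherent theory as a localization}\label{ss.compare}

All the model categories above are left proper and combinatorial.
So the Quillen equivalences between them persist after localizing at any set of maps and its derived images \cite[Theorem~3.3.20]{Hir}.
We apply this to the single map
\[
\beta:(F\Delta^1)_{hC_2}\to F\Delta^1/C_2=Q^1 .
\]

Left Quillen functors preserve both strict and homotopy orbits.
Hence a fibrant object $W$ of $\GR$ is $\beta$-local exactly when $W_1^{C_2}\to W_1^{hC_2}$ is a weak equivalence.

To describe $\beta$ in $\GB$, let $K\in\sSet^{C_2}$.
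The group $C_2$ acts on $\bA(K)$ by exchanging the objects and by $k\mapsto(\omega k)^\dagger$, and the orbit object is $\bT(K)$.
The $C_2$-object $\bA(EC_2)$ is built from free $C_2$-cells.
Its map to $\bA(\Delta^0)=\fC F\Delta^1$ is a genuine local equivalence, since all the spaces involved are coproducts of powers of $EC_2$.
So it is a projectively cofibrant replacement, and $\beta$ corresponds to $\bT(EC_2)\to\bT(\Delta^0)$.

\begin{construction}
For $\cC\in\sCat^\dagger$, define $\cC^h$ by
\[
\cC^h(x,y)=\bigl(\Ex^\infty\cC(x,y)\bigr)^{EC_2},\qquad\varphi^\dagger(e)=\varphi(\omega e)^\dagger,
\]
with pointwise composition.
It is locally fibrant, and $H_{\cC^h}(x)=\cC(x,x)^{hC_2}$.
The natural map $\eta:\cC\to\cC^h$ is the identity on objects and a weak equivalence on mapping spaces.
\end{construction}

\begin{lemma}\label{lem.borel}
For a dagger simplicial functor $f$, the following are equivalent:
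\begin{enumerate}
\item $f$ is a $\beta$-local equivalence in $\GB$;
\item $f^h$ is a genuine DK-equivalence;
\item $f$ is a dagger DK-equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cC$ be fibrant.
Compare the derived mapping spaces from $\bT(\Delta^0)$ and $\bT(EC_2)$ to $\cC$ fiberwise over the one from $\mathbf 1$.
By Remark~\ref{rem.T}, the map on fibers over $x$ is $H_{\cC}(x)\to\cC(x,x)^{hC_2}$.
So $\cC$ is $\beta$-local exactly when $\eta_{\cC}$ is a genuine DK-equivalence.

The functor $(-)^h$ preserves genuine DK-equivalences, and both $\eta_{\cC^h}$ and $(\eta_{\cC})^h$ are genuine DK-equivalences for every $\cC$.
So $(-)^h$ induces the reflection of the homotopy category onto the $\beta$-local objects.
This proves that (1) and (2) are equivalent.

The functor $f^h$ is a genuine local equivalence exactly when $f$ is a weak equivalence on mapping spaces.
It therefore suffices to show that $x,y\in\cC$ are coherently unitarily equivalent exactly when they are isomorphic in $\un(\cC^h)$.

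Let a natural dagger interval $\mathbb H$ map to $\Ex^\infty\cC\langle x,y\rangle$.
All mapping spaces of $\mathbb H^h$ and all spaces $H_{\mathbb H^h}(i)$ are contractible, so $0\cong1$ in $\un(\mathbb H^h)$.
Hence $x\cong y$ in $\un((\Ex^\infty\cC)^h)\cong\un(\cC^h)$.

Conversely, suppose that $x\cong y$ in $\un(\cC^h)$.
Theorem~\ref{thm.counit} and Lemma~\ref{lem.U}(2) give a functor $\fC\bU\to\cC^h\langle x,y\rangle$.
In the fixed-object homotopy category of Section~\ref{ss.coherent}, its source is isomorphic to any natural dagger interval $\mathbb H$, and its target is isomorphic to $\Ex^\infty\cC\langle x,y\rangle$.
Since $\mathbb H$ is cofibrant and the latter is fibrant, the resulting morphism is represented by a functor.
\end{proof}

\begin{theorem}\label{thm.coherent}
The weak equivalences of $L_\beta\GB$ are the dagger DK-equivalences.
Those of $L_\beta\GJ$ are the weak equivalences of $\sSet^\dagger_{\Joyal}$.
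Moreover, there is an equality of model categories
\[
L_\beta\GR=\CR .
\]
The map $\beta$ is not a genuine equivalence.
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lem.borel}.
The second follows because the left Quillen equivalence $\fC$ between the localizations creates weak equivalences.
For the last claim, Remark~\ref{rem.T} shows that $\bT(EC_2)\to\bT(\Delta^0)$ induces the inclusion $2\mathbb N\subset\mathbb N$ on $\pi_0H$.

The two model structures on $\sSpace^\dagger_{\rev}$ are simplicial, and the cofibrations of both are the monomorphisms.
In each, weak equivalences are detected by $\Map(-,W)$ with $W$ fibrant.
We therefore compare fibrant objects.

Let $\widehat W$ be injectively fibrant and satisfy the ordinary Segal condition.
It is then fibrant in the structure of Lemma~\ref{lem.level}.
The group $C_2$ acts freely on each level of $\delta F\Delta^1$, so $\widehat W_1^{C_2}\simeq\widehat W_1^{hC_2}$.
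It also acts freely on $\delta F\Delta^n$ outside $\delta F\Sp^n$.
As in \cite{AkII}, one checks orbit by orbit that $\delta(\pi\Sp^n_\sigma\to Q^n)$ is a levelwise homotopy cobase change of $(\delta F\Sp^n)_{hC_2}\to(\delta F\Delta^n)_{hC_2}$.
So $\widehat W$ satisfies the symmetric Segal conditions.
In particular, every fibrant object of $\CR$ is fibrant in $L_\beta\GR$.

Conversely, let $W$ be fibrant in $L_\beta\GR$, and let $W\to\widehat W$ be an injectively fibrant replacement.
Then $\widehat W$ satisfies the ordinary Segal condition, so the preceding paragraph applies to it.
For both objects, the fixed points of level $1$ are the homotopy fixed points.
Hence $W_1^{C_2}\to\widehat W_1^{C_2}$ is a weak equivalence.
By the symmetric Segal conditions, $W\to\widehat W$ is a genuine levelwise equivalence between fibrant objects.
Therefore $\Map(-,W)\simeq\Map(-,\widehat W)$.
In particular, $\widehat W$ is complete, so it is fibrant in $\CR$.
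The two classes of weak equivalences thus coincide.
\end{proof}

\begin{corollary}\label{cor.coherent}\leavevmode
\begin{enumerate}
\item There are left Quillen equivalences
\[
\sSet^\dagger_{\Joyal}\xrightarrow{\ \id\ }L_\beta\GJ\xrightarrow{\ \delta\ }\CR\xrightarrow{\ t_!\ }L_\beta\GJ .
\]
The composite of the first two is the equivalence of \cite[Theorem~C]{AkII}.
\item The model category $L_\beta\RelCat^\dagger$ is connected to these by Quillen equivalences. In particular, every dagger $(\infty,1)$-category is equivalent to $\Loc(NC,W)$ for a relative dagger category $(C,W)$.
\item A dagger simplicial set is fibrant in $\sSet^\dagger_{\Joyal}$ if and only if its underlying simplicial set is a quasi-category.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertions (1) and (2) follow from Theorems~\ref{thm.relative}, \ref{thm.jt} and~\ref{thm.coherent}.

In (3), necessity holds because free inner horns give trivial cofibrations.
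Suppose that $X$ is a quasi-category, and put $X'=N((\fC X)^h)$.
This is a $\beta$-local genuine quasi-category, so it is fibrant in $\sSet^\dagger_{\Joyal}$ by (1).
The map $X\to X'$ is a categorical equivalence and is bijective on vertices.
Factor it as $X\to X''\to X'$ by the small object argument for free inner horns.
By Fact~\ref{f.inner}(4), the second map is a trivial fibration of simplicial sets, and hence a trivial fibration in $\sSet^\dagger_{\Joyal}$.
So $X''$ is fibrant.
The first map has a retraction because $X$ is a quasi-category, so $X$ is fibrant as well.
\end{proof}

\begin{thebibliography}{HORR22}

\bibitem[Aka26a]{AkI} K.~Akasaka, \emph{Models for dagger $(\infty,1)$-categories I: Dagger simplicial sets and unitary cores}, arXiv:2608.29730.

\bibitem[Aka26b]{AkII} K.~Akasaka, \emph{Models for dagger $(\infty,1)$-categories II: Dagger complete Segal spaces and the Joyal--Tierney equivalence}, arXiv:2609.06935.

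\bibitem[Aka26c]{AkIII} K.~Akasaka, \emph{Models for dagger $(\infty,1)$-categories III: Univalent flagged dagger $(\infty,1)$-categories and unitarily complete dagger Segal anima}, arXiv:2610.17311.

\bibitem[Ara14]{Ara} D.~Ara, \emph{Higher quasi-categories vs higher Rezk spaces}, J.~K-Theory 14 (2014).

\bibitem[Bar10]{Bar} C.~Barwick, \emph{On left and right model categories and left and right Bousfield localizations}, Homology Homotopy Appl. 12 (2010).

\bibitem[BK12]{BK} C.~Barwick and D.~M.~Kan, \emph{Relative categories: another model for the homotopy theory of homotopy theories}, Indag. Math. 23 (2012).

\bibitem[Cis06]{Cis06} D.-C.~Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie}, Ast\'erisque 308 (2006).

\bibitem[Cis19]{Cis19} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[DCH19]{DCH} G.~C.~Drummond-Cole and P.~Hackney, \emph{A criterion for existence of right-induced model structures}, Bull. Lond. Math. Soc. 51 (2019), arXiv:1712.07787.

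\bibitem[DS11]{DS} D.~Dugger and D.~I.~Spivak, \emph{Rigidification of quasi-categories}, Algebr. Geom. Topol. 11 (2011).

\bibitem[Fer+24]{FHJ} G.~Ferrer, B.~Hungar, T.~Johnson-Freyd, C.~Krulewski, L.~M\"uller, Nivedita, D.~Penneys, D.~Reutter, C.~Scheimbauer, L.~Stehouwer and C.~Vuppulury, \emph{Dagger $n$-categories}, arXiv:2403.01651.

\bibitem[HORR22]{HORR} P.~Hackney, V.~Ozornova, E.~Riehl and M.~Rovelli, \emph{Pushouts of Dwyer maps are $(\infty,1)$-categorical}, arXiv:2205.02353.

\bibitem[HSV19]{HSV} H.~Heine, M.~Spitzweck and P.~Verdugo, \emph{Real K-theory for Waldhausen infinity categories with genuine duality}, arXiv:1911.11682.

\bibitem[Hig71]{Hig} P.~J.~Higgins, \emph{Notes on categories and groupoids}, Van Nostrand Reinhold, 1971.

\bibitem[Hir03]{Hir} P.~S.~Hirschhorn, \emph{Model categories and their localizations}, American Mathematical Society, 2003.

\bibitem[Joy08]{Joy} A.~Joyal, \emph{The theory of quasi-categories and its applications}, Quaderns 45, CRM Barcelona, 2008.

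\bibitem[JT07]{JT} A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. 431 (2007).

\bibitem[Kui65]{Kui} N.~H.~Kuiper, \emph{The homotopy type of the unitary group of Hilbert space}, Topology 3 (1965).

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Per18]{Per} L.~A.~Pereira, \emph{Equivariant dendroidal sets}, Algebr. Geom. Topol. 18 (2018).

\bibitem[Rie11]{Rie} E.~Riehl, \emph{On the structure of simplicial categories associated to quasi-categories}, Math. Proc. Cambridge Philos. Soc. 150 (2011).

\bibitem[Ste18]{Ste} D.~Stevenson, \emph{Notes on the Joyal model structure}, preprint, 2018.

\bibitem[Tho80]{Tho} R.~W.~Thomason, \emph{Cat as a closed model category}, Cahiers Topologie G\'eom. Diff\'erentielle 21 (1980).

\end{thebibliography}

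\end{document}
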